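# Weakest Hyper Pre as a Least Fixed Point: Backward Loop Rules for All Hyperquantities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a weakest hyper pre calculus for weighted programs in which every rule runs backward. Zhang, Zilberstein, Kaminski and Silva proved that their calculus anticipates the value of any hyperquantity. Their general loop rule, however, calls the strongest post, and their backward loop rule covers only linear hyperquantities. We prove the same characterization, for every semiring and every hyperquantity, with a loop rule built from least fixed points of backward transformers. The result extends to demonic choice, where the final quantity is no longer unique. We then (i) determine exactly which hyperquantities admit a loop rule with a single invariant, and (ii) determine how many invariants are needed in general: two without demonic choice, and countably many with it. Both numbers are optimal, already for the variance.

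## 1 Introduction

Dijkstra's *weakest preconditions* [10] reduce reasoning about a loop to reasoning about its body. The precondition of the loop is an extremal fixed point of a monotone function, and so it can be bounded by an *invariant*. The same holds for expected values of probabilistic programs [15, 17] and for weighted programs [4].

*Hyperproperties* [7] constrain all executions of a program jointly, and they fit this pattern poorly. Hyper Hoare Logic [9] and Outcome Logic [24] obtain complete loop rules by describing what each iteration reaches with an indexed family of assertions. Fixed-point transformers on sets of sets are known to be exact for subset-closed hyperproperties [2, 18]. Cousot and Wang [8] treat arbitrary hyperproperties with a forward calculus.

Zhang et al. [23] introduced the *quantitative weakest hyper pre* $\mathsf{whp}$. It acts on *hyperquantities* $\mathbf g$, such as the variance, which assign a number to a whole set or distribution of states. Their main theorem, the characterization of $\mathsf{whp}$, states that

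$$\mathsf{whp}[\![C]\!](\mathbf g)(f)=\mathbf g\big(\mathsf{sp}[\![C]\!](f)\big),\tag{1}$$

where $\mathsf{sp}$ is the strongest post. For loops, (1) is in effect their definition. They show that this transformer is *some* fixed point of a backward equation, observe that the obvious iterates need not form a chain, and raise the possibility of simpler rules for restricted $\mathbf g$ [23, §4.2]. They supply such a rule for linear $\mathbf g$ [23, §6.3].

In this paper, we prove (1) for a calculus whose loop rule uses only the backward transformer of the body (Section 4). The theorem places no restriction on $\mathbf g$, and it holds for a larger language with demonic choice (Section 3). Its loop rule takes an infimum over a family of least fixed points, so we next ask whether *one* fixed point would do (Section 5). The answer is positive exactly for the hyperquantities that we call *descent-stable*. These include all hyperproperties, but not the variance. Over the usual semirings, a hyperproperty can be both proved and refuted with one real-valued invariant exactly when it is Borel. We also find the optimal number of invariants for arbitrary hyperquantities. Finally, we derive induction principles (Section 6) and apply them (Section 7). The proofs of the main results are in the appendices.

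## 2 Overview: Strategies for Reasoning about Loops

Generalized noninterference (GNI) will serve as a running example. Write states as pairs $(u,v)$, where $u$ is the value of a secret $h$ and $v$ is the value of a public variable $\ell$. A set $S$ of states satisfies GNI if $(u,v)\in S$ whenever $h$ takes the value $u$ somewhere in $S$ and $\ell$ takes the value $v$ somewhere in $S$. Consider

$$C_{\rm gni}=\big(\{\ell:=\ell+1\}\ \Box\ \{\ell:=\max(\ell-1,0)\}\big)^\star .$$

### 2.1 Loop Unrollings

Start from $\{(u,v)\mid u\in H,\ v\le u\}$, where $H$ contains at least two secrets. At most $n$ iterations reach exactly $\{(u,v)\mid u\in H,\ v\le u+n\}$. Each of these sets violates GNI, yet their union $H\times\mathbb N$ satisfies it. The truth values on the unrollings therefore converge to the wrong answer.

### 2.2 Penalties

What does improve with $n$ is the position of the first violation. Charge an iteration $2^{-v}$ if $v$ is the least public value involved in a violation. If the total charge is finite, then no violation persists forever, and GNI holds in the limit.

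A total charge is a least fixed point, just like an expected runtime [11]. Whether finite charge implies GNI is a question about GNI alone, which can be settled once for all programs. We call such a charging scheme a *penalty*, and show that penalties are complete for every hyperquantity.

### 2.3 The Obstacle to a Single Fixed Point

An invariant makes a claim about the final value, and an iteration may replace that claim by a stronger one. If plausible claims can become stronger forever, then none of them ever has to be justified. We show that this is the only obstacle to a rule with one invariant.

## 3 Syntax and Semantics

### 3.1 Weights and Quantities

As in [23], weights come from a naturally ordered, complete, Scott continuous, possibly partial semiring $\langle U,\oplus,\odot,\mathbf 0,\mathbf 1\rangle$. States $\sigma\in\Sigma$ assign natural numbers to finitely many variables. Expressions are arbitrary functions of the state.

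The set $\mathbb A$ of *quantities* consists of the maps $\Sigma\to U$, with pointwise operations. Over the Boolean semiring, these are sets of states. Over $\mathsf{Prob}=\langle[0,1],+,\cdot,0,1\rangle$, we keep only subdistributions and write $|f|$ for the mass of $f$. The order on $\mathbb A$ is directed complete, and $a\le b$ iff $b=a\oplus d$ for some $d$.

A *hyperquantity* is any map $\mathbf g\colon\mathbb A\to[0,\infty]$. A function applied to an undefined sum has the value $\infty$, and $\inf\emptyset=\infty$.

### 3.2 Weighted Programs with Demonic Choice

Programs are given by

$$C::=x:=e\mid x:=\mathtt{nondet()}\mid\odot\,e\mid C;C\mid C\,\Box\,C\mid C^{\langle e,e'\rangle}\mid C\sqcap C .$$

The choice $\Box$ adds the weights of its branches. The loop $C^{\langle e,e'\rangle}$ continues with weight $e$ and exits with weight $e'$. Conditionals, probabilistic choice, while loops and $C^\star=C^{\langle\mathbf 1,\mathbf 1\rangle}$ are abbreviations. The three atomic statements $B$ update a quantity $f$ to

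$$\mathsf{upd}_B(f)=\bigoplus_\alpha f[x/\alpha]\odot[x=e[x/\alpha]],\qquad\bigoplus_\alpha f[x/\alpha],\qquad f\odot e,$$

respectively. The only construct not in [23] is the *demonic choice* $\sqcap$, which lets an adversary divide the weight between the branches. Over $\mathsf{Prob}$, this amounts to choosing a biased coin for each state.

**Definition 3.1 (Outcomes).** The set of outcomes of a program on input $f$ is

$$\begin{aligned}
\mathsf{Out}(B,f)&=\{\mathsf{upd}_B(f)\},\\
\mathsf{Out}(C_1;C_2,f)&=\textstyle\bigcup_{f'\in\mathsf{Out}(C_1,f)}\mathsf{Out}(C_2,f'),\\
\mathsf{Out}(C_1\Box C_2,f)&=\{\nu_1\oplus\nu_2\mid\nu_i\in\mathsf{Out}(C_i,f)\},\\
\mathsf{Out}(C_1\sqcap C_2,f)&=\{\nu_1\oplus\nu_2\mid f=f_1\oplus f_2,\ \nu_i\in\mathsf{Out}(C_i,f_i)\},
\end{aligned}$$

where undefined sums contribute nothing.

A *configuration* of a loop $C^{\langle e,e'\rangle}$ is a pair $\gamma=(a,f)$. The *accumulator* $a$ has already exited, and $f$ is at the loop head. The transitions are

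$$(a,f)\to(a\oplus f\odot e',\,f')\qquad\text{for }f'\in\mathsf{Out}(C,f\odot e).$$

A *run* is an infinite sequence of transitions, and its *output* is the supremum of its accumulators. The outcomes of the loop on $f$ are the outputs of the runs from $(\mathbf 0,f)$. △

Programs without $\sqcap$ are *demon-free*. For these we keep the assumption of [23] that all sums arising during execution are defined. This is automatic for total semirings and for probabilistic programs. Such a program denotes a matrix $[\![C]\!]$, and $\mathsf{sp}[\![C]\!](f)(\tau)=\bigoplus_\sigma f(\sigma)\odot[\![C]\!](\sigma,\tau)$ [23, §4.1].

**Lemma 3.2 (Conservativity).** *If $C$ is demon-free, then $\mathsf{Out}(C,f)=\{\mathsf{sp}[\![C]\!](f)\}$.*

## 4 Backward Weakest Hyper Pre

**Definition 4.1 (Penalties).** A *penalty* for $\mathbf g$ is a pair $(r,p)$, with $r\in[0,\infty]$ and $p\colon\mathbb A\times\mathbb A\to[0,\infty]$, such that

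$$\mathbf g\big(\sup_n a_n\big)\le r+\sum_n p(a_n,d_n)$$

for all sequences with $a_0=\mathbf 0$ and $a_{n+1}=a_n\oplus d_n$. We write $\mathsf{Pen}(\mathbf g)$ for the set of penalties. It does not depend on any program. △

**Definition 4.2 (Backward Weakest Hyper Pre).** The transformer $\mathsf{whp}$ is defined by induction on programs:

| $C$ | $\mathsf{whp}[\![C]\!](\mathbf g)$ |
|---|---|
| atomic $B$ | $\lambda f.\ \mathbf g(\mathsf{upd}_B(f))$ |
| $C_1;C_2$ | $\mathsf{whp}[\![C_1]\!](\mathsf{whp}[\![C_2]\!](\mathbf g))$ |
| $C_1\,\Box\,C_2$ | $\lambda f.\ W(f,f)$ |
| $C_1\sqcap C_2$ | $\lambda f.\ \inf_{f=f_1\oplus f_2}W(f_1,f_2)$ |
| $C^{\langle e,e'\rangle}$ | $\lambda f.\ \inf_{(r,p)\in\mathsf{Pen}(\mathbf g)}\ r+(\mathsf{lfp}\,\Phi_p)(\mathbf 0,f)$ |

Here, for maps $X$ from configurations to $[0,\infty]$,

$$\begin{aligned}
W(f_1,f_2)&=\mathsf{whp}[\![C_1]\!]\big(\lambda\nu_1.\ \mathsf{whp}[\![C_2]\!](\lambda\nu_2.\ \mathbf g(\nu_1\oplus\nu_2))(f_2)\big)(f_1),\\
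(\bigcirc X)(a,f)&=\mathsf{whp}[\![C]\!]\big(\lambda f'.\ X(a\oplus f\odot e',f')\big)(f\odot e),\\
\Phi_p(X)(a,f)&=p(a,f\odot e')+(\bigcirc X)(a,f).\qquad\triangle
\end{aligned}$$

**Choice.** The two branches are anticipated one after the other, each with the other's result as a parameter. The rule for $\Box$ needs no quantification over intermediate quantities.

**Iteration.** The operator $\bigcirc$ anticipates one iteration, and $\Phi_p$ adds the charge for that iteration. Least fixed points are taken in the pointwise order.

**Theorem 4.3 (Characterization of Backward $\mathsf{whp}$).** *For every semiring, program $C$, hyperquantity $\mathbf g$ and quantity $f$,*

$$\mathsf{whp}[\![C]\!](\mathbf g)(f)=\inf_{\nu\in\mathsf{Out}(C,f)}\mathbf g(\nu).$$

*In particular, (1) holds for all demon-free programs.*

For an arbitrary $\mathbf g$, the proof tailors a penalty to each run. In Sections 6 and 7, one penalty or a countable family of penalties serves for all programs.

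## 5 Expressivity

Can the infimum over penalties be removed? To make negative answers meaningful, we allow a very general form of rule.

### 5.1 Fixed-Point Rules

A *complete chain* is a linearly ordered complete lattice, such as $[0,\infty]$.

**Definition 5.1 (Fixed-Point Rules).** Fix $\mathbf g$, $e$ and $e'$. A *rule* with *unknowns* $j\in J$ consists of

- complete chains $\Lambda_j$, with product $\Lambda$;
- a monotone map $F_\gamma\colon\Lambda\to\Lambda$ for every configuration $\gamma$;
- a monotone *readout* $G\colon\Lambda\to[0,\infty]$.

For a body $C$ and a map $X$ from configurations to $\Lambda$, put

$$(\bigcirc X)(\gamma)=\inf_{\gamma\to\gamma'}X(\gamma'),\qquad\Phi(X)(\gamma)=F_\gamma\big((\bigcirc X)(\gamma)\big).$$

The rule is *exact* for $C$ if $\mathsf{whp}[\![C^{\langle e,e'\rangle}]\!](\mathbf g)(f)=G\big((\mathsf{lfp}\,\Phi)(\mathbf 0,f)\big)$ for all $f$. It is *real* if every $\Lambda_j$ is $[0,\infty]$.

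We say that $\mathbf g$ *has a rule* if, for all $e$ and $e'$, some rule is exact for all bodies. Loops may use finitely many auxiliary variables. In that case, $\mathbf g$ is applied to the part of the output in which these variables are $0$. △

For real unknowns, $\bigcirc$ is the operator of Definition 4.2, by Theorem 4.3. In general, $(\bigcirc X)(\gamma)_j\ge\lambda$ is decided by applying $\mathsf{whp}$ of the body to the hyperpredicate "$X_j\ge\lambda$". So a rule may inspect the whole configuration, but it sees the body only through $\mathsf{whp}$. Each unknown corresponds to one invariant. We assume neither continuity nor measurability.

### 5.2 Rules with One Unknown

**Definition 5.2 (Descent Stability).** A hyperquantity $\mathbf g$ is *descent-stable* if, whenever $a_0\le a_1\le\cdots$ and $\nu_n\ge a_n$,

$$\mathbf g(\nu_0)>\mathbf g(\nu_1)>\cdots\qquad\text{implies}\qquad\mathbf g\big(\sup_n a_n\big)\le\mathbf g(\nu_0).\qquad\triangle$$

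Call $\mathbf g$ *continuous* if it is monotone and preserves suprema of ascending sequences. Continuous hyperquantities, such as expected values, are descent-stable. So is every hyperquantity with a well-ordered range. This covers all hyperproperties, cardinalities, and quantiles of integer variables.

For real rules we need a notion of definability. Write $b\ll\nu$ if every directed set with supremum at least $\nu$ has an element above $b$. We call $\mathbb A$ *countably based* if there is a set $\mathcal B=\{b_0,b_1,\dots\}$ such that every $\nu$ is the supremum of an ascending sequence of elements $b\in\mathcal B$ with $b\ll\nu$. This holds for the Boolean, probabilistic, tropical, max-min and language semirings of [23].

Define $\chi(\nu)\in2^{\mathbb N}$ by $\chi(\nu)_i=1$ iff $b_i\ll\nu$. A set $H\subseteq\mathbb A$ is *Borel* or *analytic* if it is the preimage under $\chi$ of such a set. For sets of states and subdistributions, these are the usual notions. A hyperquantity is *lower semianalytic* if all sets $\{\nu\mid\mathbf g(\nu)\le r\}$ are analytic [6].

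**Theorem 5.3 (Characterization of Single Fixed Points).** *Let the semiring be total or $\mathsf{Prob}$.*

1. *$\mathbf g$ has a rule with one unknown iff it is descent-stable.*
2. *If $\mathbb A$ is countably based, then $\mathbf g$ has a real rule with one unknown iff it is descent-stable and lower semianalytic.*

*The "if" directions hold for every semiring. The "only if" directions require exactness only for demon-free bodies.*

The unknown in our construction pairs a claimed value with a certificate. The certificate counts, for each of countably many requirements, how many iterations will still violate it. Certificates are ordered lexicographically, which forces all requirements to be met along one and the same run.

For $H\subseteq\mathbb A$, let $\mathbf g_H$ be $0$ on $H$ and $\infty$ elsewhere. A rule for $\mathbf g_H$ is a sound and complete invariant method for showing that some outcome lies in $H$. For a demon-free loop, this means that the strongest post lies in $H$.

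**Corollary 5.4 (Proving and Disproving Hyperproperties).** *Let the semiring be total or $\mathsf{Prob}$, and let $\mathbb A$ be countably based. Then $\mathbf g_H$ has a real rule with one unknown iff $H$ is analytic. Both $\mathbf g_H$ and $\mathbf g_{\mathbb A\setminus H}$ have one iff $H$ is Borel.*

**Example 5.5 (Variance).** Over $\mathsf{Prob}$, let $\mathsf{Var}[x]=\mathbb E[x^2]-\mathbb E[x]^2$, with value $\infty$ if $\mathbb E[x^2]=\infty$. Let $\delta$ be the point mass at the state in which $x=1$ and all other variables are $0$. Put

$$p_n=\tfrac{n+1}{n+2},\qquad a_n=\tfrac12\delta,\qquad\nu_n=\tfrac{1+p_n}2\,\delta .$$

The variances $r_n=(1-p_n^2)/4$ of the $\nu_n$ decrease strictly and lie below $1/4$, the variance of $\sup_n a_n$. Hence $\mathsf{Var}[x]$ is not descent-stable. △

### 5.3 The Number of Unknowns

**Theorem 5.6 (Optimal Number of Invariants).**

1. *Over every semiring, every hyperquantity has a rule with two unknowns that is exact for all demon-free bodies. The rule can be chosen real if $|U|\le2^{\aleph_0}$.*
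2. *Over every semiring, every hyperquantity has a rule with countably many unknowns that is exact for all bodies. The rule can be chosen real if $\mathbb A$ is countably based and the hyperquantity is lower semianalytic.*
3. *Both numbers are optimal. Over $\mathsf{Prob}$, the variance has no rule with one unknown that is exact for all demon-free bodies, and no rule with finitely many unknowns that is exact for all bodies.*

The rule in (1) encodes the sequence of exits. It settles the count, but it is not a practical proof method. Part (3) shows that demonic choice defeats every such encoding, however the unknowns are coupled.

## 6 Properties

### 6.1 Healthiness and Induction

By Theorem 4.3, $\mathsf{whp}[\![C]\!]$ is monotone and preserves infima. By the Knaster–Tarski theorem, a least fixed point is the least prefixed point. This gives the following principle.

**Corollary 6.1 (Complete Induction Rule).** *We have $\mathsf{whp}[\![C^{\langle e,e'\rangle}]\!](\mathbf g)(f)<s$ iff there are a penalty $(r,p)$ for $\mathbf g$ and an invariant $I$ such that*

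$$\Phi_p(I)\le I\qquad\text{and}\qquad r+I(\mathbf 0,f)<s .$$

For demon-free programs, lower bounds on $\mathbf g$ are upper bounds on $1/\mathbf g$, so the rule is complete in both directions.

### 6.2 Linear Hyperquantities

Suppose that $\mathbf g$ is countably additive, that is, $\mathbf g(\bigoplus_n d_n)=\sum_n\mathbf g(d_n)$. Then $r=0$ and $p(a,d)=\mathbf g(d)$ satisfy Definition 4.1 with equality. By Lemma A.2 this one penalty is exact, and the accumulator can be dropped:

$$\mathsf{whp}[\![C^{\langle e,e'\rangle}]\!](\mathbf g)=\mathsf{lfp}\,X.\ \lambda f.\ \mathbf g(f\odot e')+\mathsf{whp}[\![C]\!](X)(f\odot e).$$

This recovers the linear loop rule of [23, §6.3].

**Remark 6.2.** Finite additivity is not enough for that rule. Let $\mathbf g$ be $\infty$ on quantities of infinite support and $0$ otherwise. This $\mathbf g$ is linear. For $(x:=x+1)^{\langle1/2,1/2\rangle}$ started in a point mass, the rule returns $0$, whereas the true value is $\infty$. △

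### 6.3 Continuous Rules

The maps $F_\gamma$ constructed for Theorem 5.3 are in general discontinuous. This cannot be avoided.

**Proposition 6.3 (Continuous Rules).** *Let the semiring be total or $\mathsf{Prob}$. Then $\mathbf g$ has a rule in which $G$ and all $F_\gamma$ preserve suprema of ascending sequences iff $\mathbf g$ is continuous. This holds whatever the number of unknowns, and one real unknown suffices.*

## 7 Case Studies

### 7.1 Proving Generalized Noninterference

Call $(u,v)$ *missing* from $S$ if $h$ takes the value $u$ in $S$ and $\ell$ takes the value $v$ in $S$, but $(u,v)\notin S$. Let

$$p(a,d)=\sup\{2^{-v}\mid(u,v)\text{ is missing from }a\cup d\},$$

with $\sup\emptyset=0$. A pair missing from the union of an ascending sequence is missing from almost all of its members. So $(0,p)$ is a penalty for $\mathbf g_{\rm GNI}$.

For $C_{\rm gni}$, take the invariant

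$$I(a,f)=\inf\big\{2^{-n}\ \big|\ \exists H.\ H\times\{0,\dots,n\}\subseteq f\ \text{ and }\ a\cup f\subseteq H\times\mathbb N\big\}.$$

If $(a,f)$ meets this condition for $n$, then its successor meets it for $n+1$, and $p(a,f)\le2^{-n-1}$. Hence $\Phi_p(I)\le I$.

Suppose $f$ contains $(u,0)$ for each secret $u$ occurring in $f$. Then $I(\emptyset,f)\le1$. Since $\mathbf g_{\rm GNI}$ takes only the values $0$ and $\infty$, the output satisfies GNI. The invariant does not describe the reachable sets exactly.

### 7.2 Variance under Demonic Choice

Suppose $\mathbf g(a_n)\to\mathbf g(\sup_n a_n)$ along all ascending sequences. Let $p_q(a,d)$ be $1$ if $\mathbf g(a)>q$, and $0$ otherwise. A run with finite charge has an output of value at most $q$. A run whose output has value below $q$ has finite charge. By Lemma A.2,

$$\mathsf{whp}[\![C^{\langle e,e'\rangle}]\!](\mathbf g)(f)=\inf\big\{q\in\mathbb Q_{\ge0}\ \big|\ (\mathsf{lfp}\,\Phi_{p_q})(\mathbf 0,f)<\infty\big\}.$$

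The variance satisfies the hypothesis. For a finite second moment, this is monotone convergence. Otherwise, apply Fatou's lemma to $\mathsf{Var}[x](a)=\frac12\sum_{u,v}(u-v)^2\bar a(u)\bar a(v)$, where $\bar a$ is the law of $x$ with the missing mass placed at $0$.

We thus have an explicit countable rule for the least variance that the demon can achieve. By Theorem 5.6, no finite rule can replace it.

## 8 Related Work

**Hyper logics and transformers.** The language without $\sqcap$, hyperquantities, and equation (1) are due to Zhang et al. [23]. Complete forward reasoning for arbitrary hyperproperties appears in [3, 8, 9, 24]. Naumann and Ngo [18], building on Assaf et al. [2], prove a fixed-point transformer exact for subset-closed hyperproperties. To our knowledge, none of these works characterizes the postconditions that have a fixed-point rule, or bounds the number of invariants from below.

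**Demonic choice.** Demonic Outcome Logic [25] uses closed and up-closed sets of distributions. Our outcome sets are not closed in either sense, since an arbitrary hyperquantity can detect the added points. Verscht et al. [22] reason about finitely many expected values at once. Their transformer takes sets of vectors as values, so Theorem 5.6(3) does not apply to it.

**Dynamic programming.** Lemma A.2 is the classical least-solution property of total cost [21]. We include its short proof for our setting. Using distributions as states is also established practice [5]. Rowland et al. [20] and Marthe et al. [16] classify the statistics of returns that obey Bellman equations. Our lower bounds concern arbitrary monotone equations that may inspect the entire current distribution.

**Progress measures.** Our certificates adapt two known ideas: Klarlund's progress measures [14], which link verification to descriptive set theory, and leftmost branches through trees representing analytic sets [12]. Ohlmann [19] characterizes positional objectives by well-ordered monotone graphs. That work concerns all paths of a strategy, whereas our rules compute an infimum over runs. Descent stability resembles lower semicontinuity from above in nonlinear analysis [13].

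## 9 Conclusion

The characterization of weakest hyper pre holds for a calculus that runs backward through loops, for all hyperquantities and in the presence of demonic choice. A single least fixed point suffices exactly for the descent-stable hyperquantities. In general, two unknowns are needed without demonic choice, and countably many with it.

Our rules are semantic, and we make no claim about finding invariants automatically. With demonic choice, the invariants certify upper bounds only. We also leave open which hyperquantities then have a rule with $k$ unknowns, for finite $k\ge2$.

## References

1. S. Abramsky, A. Jung. Domain theory. *Handbook of Logic in Computer Science*, vol. 3, 1994.
2. M. Assaf, D. Naumann, J. Signoles, É. Totel, F. Tronel. Hypercollecting semantics and its application to static analysis of information flow. POPL 2017.
3. P. Baldan, R. Bruni, F. Ranzato, D. Rigo. The program logic of abstract interpretation. arXiv:2601.20370, 2026.
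4. K. Batz, A. Gallus, B. L. Kaminski, J.-P. Katoen, T. Winkler. Weighted programming. OOPSLA 2022.
5. N. Bäuerle, T. Göll, A. Jaśkiewicz. Yet another distributional Bellman equation. arXiv:2505.21098, 2025.
6. D. Bertsekas, S. Shreve. *Stochastic Optimal Control: The Discrete-Time Case*. Academic Press, 1978.
7. M. Clarkson, F. Schneider. Hyperproperties. *J. Computer Security* 18, 2010.
8. P. Cousot, J. Wang. Calculational design of hyperlogics by abstract interpretation. POPL 2025.
9. T. Dardinier, P. Müller. Hyper Hoare Logic: (dis-)proving program hyperproperties. PLDI 2024.
10. E. W. Dijkstra. *A Discipline of Programming*. Prentice-Hall, 1976.
11. B. L. Kaminski, J.-P. Katoen, C. Matheja, F. Olmedo. Weakest precondition reasoning for expected run-times of probabilistic programs. ESOP 2016.
12. A. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
13. W. A. Kirk, L. M. Saliga. The Brézis–Browder order principle and extensions of Caristi's theorem. *Nonlinear Analysis* 47, 2001.
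14. N. Klarlund. Liminf progress measures. MFPS 1991, LNCS 598.
15. D. Kozen. A probabilistic PDL. *J. Computer and System Sciences* 30, 1985.
16. A. Marthe, A. Garivier, C. Vernade. Beyond average return in Markov decision processes. arXiv:2310.20266, 2023.
17. A. McIver, C. Morgan. *Abstraction, Refinement and Proof for Probabilistic Systems*. Springer, 2005.
18. D. Naumann, M. Ngo. Whither programs as specifications. arXiv:1906.03557, 2019.
19. P. Ohlmann. Characterizing positionality in games of infinite duration over infinite graphs. *TheoretiCS* 2, 2023.
20. M. Rowland, R. Dadashi, S. Kumar, R. Munos, M. Bellemare, W. Dabney. Statistics and samples in distributional reinforcement learning. ICML 2019.
21. R. Strauch. Negative dynamic programming. *Annals of Mathematical Statistics* 37, 1966.
22. L. Verscht, H. Mertens, K. Batz, S. Junges, B. L. Kaminski, J.-P. Katoen. Multiobjective preexpectation reasoning for probabilistic programs. arXiv:2608.13268, 2026.
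23. L. Zhang, N. Zilberstein, B. L. Kaminski, A. Silva. Quantitative weakest hyper pre: unifying correctness and incorrectness hyperproperties via predicate transformers. arXiv:2404.05097, 2024.
24. N. Zilberstein. Outcome Logic: a unified approach to the metatheory of program logics with branching effects. arXiv:2401.04594, 2024.
25. N. Zilberstein, D. Kozen, A. Silva, J. Tassarotti. A demonic outcome logic for randomized nondeterminism. POPL 2025.

## A Backward Weakest Hyper Pre

### A.1 Proof of Conservativity, Lemma 3.2

We use induction on $C$. For all constructs except loops, Definition 3.1 repeats the rules for $\mathsf{sp}$ in [23].

For a matrix $M$, write $f\cdot M$ for $\tau\mapsto\bigoplus_\sigma f(\sigma)\odot M(\sigma,\tau)$. A loop denotes $\sup_n\Psi^n(\mathbf 0)$, where

$$\Psi(M)(\sigma,\tau)=e'(\sigma)\odot[\sigma=\tau]\ \oplus\ e(\sigma)\odot\bigoplus_\iota[\![C]\!](\sigma,\iota)\odot M(\iota,\tau).$$

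Distributivity gives $f\cdot\Psi(M)=f\odot e'\oplus\mathsf{sp}[\![C]\!](f\odot e)\cdot M$. By induction on $n$, the quantity $f\cdot\Psi^n(\mathbf 0)$ is the $n$-th accumulator of the unique run from $(\mathbf 0,f)$. Taking suprema and using Scott continuity proves the claim. ∎

### A.2 Fixed Points along Runs

In this subsection, $\bigcirc$ is the infimum over successors, as in Definition 5.1.

**Lemma A.1 (Runs).** *If $(\gamma_n)$ is a run and $\lambda_n\ge F_{\gamma_n}(\lambda_{n+1})$ for all $n$, then $(\mathsf{lfp}\,\Phi)(\gamma_0)\le\lambda_0$.*

*Proof.* Put $I(\gamma)=\inf\{\lambda_n\mid\gamma_n=\gamma\}$, which is the top element off the run. For every $n$,

$$\Phi(I)(\gamma_n)\le F_{\gamma_n}(I(\gamma_{n+1}))\le F_{\gamma_n}(\lambda_{n+1})\le\lambda_n .$$

So $\Phi(I)\le I$, and hence $\mathsf{lfp}\,\Phi\le I$. ∎

**Lemma A.2 (Total Charge).** *For any $p$, the value $(\mathsf{lfp}\,\Phi_p)(\gamma)$ is the infimum of $\sum_n p(a_n,f_n\odot e')$ over all runs $(a_n,f_n)_n$ from $\gamma$.*

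*Proof.* For "$\le$", apply Lemma A.1 to the tails of the sum.

For "$\ge$", let $X=\mathsf{lfp}\,\Phi_p$, suppose $X(\gamma)<\infty$, and fix $\varepsilon>0$. Starting from $\gamma_0=\gamma$, choose successors with $X(\gamma_{n+1})\le(\bigcirc X)(\gamma_n)+\varepsilon2^{-n-1}$. Then

$$p(a_n,f_n\odot e')+X(\gamma_{n+1})\le X(\gamma_n)+\varepsilon2^{-n-1}.$$

Summing over $n$ bounds the total charge by $X(\gamma)+\varepsilon$. ∎

### A.3 Proof of the Characterization, Theorem 4.3

We use induction on $C$, for all $\mathbf g$ simultaneously.

*Atomic statements and sequencing.* These cases follow directly from the definitions and the induction hypothesis.

*Choices.* Two applications of the induction hypothesis give

$$W(f_1,f_2)=\inf\{\mathbf g(\nu_1\oplus\nu_2)\mid\nu_i\in\mathsf{Out}(C_i,f_i)\},$$

which settles both $\Box$ and $\sqcap$.

*Iteration.* By the induction hypothesis, $\bigcirc$ is the infimum over successors. So $\Phi_p$ is monotone and Lemma A.2 applies. Together with Definition 4.1, it shows that $r+(\mathsf{lfp}\,\Phi_p)(\mathbf 0,f)$ is at least the infimum of $\mathbf g$ over the outcomes, for every penalty $(r,p)$.

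Conversely, fix $\varepsilon>0$ and a run from $(\mathbf 0,f)$ with accumulators $a_n$ and output $\nu$. Put

$$r=\mathbf g(\nu),\qquad p(a,d)=\varepsilon\cdot\inf\{2^{-n-1}\mid a_n=a\}.$$

We claim that $(r,p)$ is a penalty. Let $(a'_k)$ be an ascending sequence with finite total charge. Each $a'_k$ equals some $a_n$, so $\sup_k a'_k\le\nu$. The charges tend to $0$, so for every $N$ some $a'_k$ equals an $a_n$ with $n>N$. Hence $\sup_k a'_k=\nu$, which proves the claim.

The fixed run has total charge at most $\varepsilon$. By Lemma A.2, $r+(\mathsf{lfp}\,\Phi_p)(\mathbf 0,f)\le\mathbf g(\nu)+\varepsilon$. This proves the formula, and Lemma 3.2 gives (1). ∎

## B Proofs of Section 5

We use the following standard facts.

- If $\mathbb A$ is countably based, then each set $\{\nu\mid b\ll\nu\}$ is Scott open [1]. Hence $\chi(\sup_n a_n)_i$ is the eventual value of $\chi(a_n)_i$ along any ascending sequence. The map $\chi$ is injective by the definition of a basis.
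- Analytic subsets of $2^{\mathbb N}$ are exactly the projections of closed subsets of $2^{\mathbb N}\times\mathbb N^{\mathbb N}$. Borel sets are analytic, and images of analytic sets under Borel maps between Polish spaces are analytic. Two disjoint analytic sets can be separated by a Borel set [12, §14].

### B.1 Realizing Ascending Sequences

**Lemma B.1.** *Let the semiring be total or $\mathsf{Prob}$, and use the guard $c\ne0$ for an auxiliary variable $c$. For every ascending sequence $u=(u_n)$, there is a demon-free body with a run $(\gamma_n(u))_n$ such that*

- *$\gamma_0(u)$ has accumulator $\mathbf 0$;*
- *the output is $\sup_n u_n$;*
- *$\gamma_n(u)$ depends only on $u_0,\dots,u_n$.*

*Proof.* Put $u_{-1}=\mathbf 0$. Using a fixed choice of differences, write $u_n=u_{n-1}\oplus d_n$. Let $\sigma_n$ be the state with $c=n+1$ and all other variables $0$. We arrange that

$$\gamma_n(u)=\big(u_{n-1},\ d_n\oplus w_n\odot\mathbf 1_{\sigma_n}\big),$$

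where $w_n=\mathbf 1$ in the total case and $w_n=1-|u_n|$ over $\mathsf{Prob}$.

In the total case, take the body

$$\{c:=c+1\}\ \Box\ \{\vec x:=\mathtt{nondet()};\ \odot\,d_c(\vec x);\ c:=0\},$$

where $\vec x$ lists the original variables.

Over $\mathsf{Prob}$, we have $w_n=w_{n+1}+|d_{n+1}|$. At $\sigma_n$, increment $c$ with probability $w_{n+1}/w_n$. Otherwise, sample a state from $d_{n+1}/|d_{n+1}|$ and reset the auxiliary variables. To sample, an inner loop walks through an enumeration of $\Sigma$ and stops at each state with its conditional probability. Quotients $0/0$ are irrelevant. ∎

Given a rule that is exact for demon-free bodies, let $y_n(u)$ be the value at $\gamma_n(u)$ of the least fixed point for this body. Then

$$y_n(u)=F_{\gamma_n(u)}\big(y_{n+1}(u)\big),\qquad G(y_0(u))=\mathbf g\big(\sup_n u_n\big).\tag{2}$$

### B.2 Proof of Necessity in Theorem 5.3

*Descent stability.* Let $a=(a_n)$ be ascending, let $\nu_n\ge a_n$, and let $\mathbf g(\nu_n)$ decrease strictly. Put

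$$u^n=(a_0,\dots,a_n,\nu_n,\nu_n,\dots),\qquad\lambda_n=y_n(u^n).$$

Then $\gamma_k(u^n)=\gamma_k(a)$ for $k\le n$.

Suppose $y_n(u^n)\le y_n(u^{n+1})$. Applying the monotone map $G\circ F_{\gamma_0(a)}\circ\dots\circ F_{\gamma_{n-1}(a)}$ and using (2) gives $\mathbf g(\nu_n)\le\mathbf g(\nu_{n+1})$, which is false. Since $\Lambda$ is linearly ordered,

$$\lambda_n>y_n(u^{n+1})=F_{\gamma_n(a)}(\lambda_{n+1}).$$

Lemma A.1 yields $y_0(a)\le\lambda_0$. Applying $G$ gives $\mathbf g(\sup_n a_n)\le\mathbf g(\nu_0)$.

*Semianalyticity.* Let the rule be real. The ascending sequences in $\mathcal B$ form a closed subset $\mathcal S$ of $\mathcal B^{\mathbb N}$, where $\mathcal B$ is discrete. By (2) and Lemma A.1, for $u\in\mathcal S$ we have $\mathbf g(\sup_n u_n)\le r$ iff

$$\exists\lambda\in[0,\infty]^{\mathbb N}.\quad G(\lambda_0)\le r\ \text{ and }\ \forall n.\ \lambda_n\ge F_{\gamma_n(u)}(\lambda_{n+1}).$$

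Monotone functions of one real variable are Borel. For each $n$, the configuration $\gamma_n(u)$ depends only on a finite prefix of $u$. So the condition under the existential quantifier is Borel in $(u,\lambda)$, and these sequences $u$ form an analytic set.

Its image under the Borel map $u\mapsto\chi(\sup_n u_n)$ is $\chi(\{\mathbf g\le r\})$, which is therefore analytic. As $\chi$ is injective, $\{\mathbf g\le r\}$ is analytic. ∎

### B.3 Certificates

A *scheme* consists of a well-ordered set $K$, sets $R_k\subseteq\mathbb A$ for $k\in K$, and a closed set $P\subseteq K^{\mathbb N}$. Here *closed* means that a sequence lies in $P$ if each of its finite prefixes extends to a member of $P$.

The scheme *accepts* an ascending sequence $(a_n)$ if there is $\alpha\in P$ such that, for each $i$, we have $a_n\in R_{\alpha_i}$ for almost all $n$. It *recognizes* $H$ if it accepts exactly the ascending sequences whose supremum lies in $H$.

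**Lemma B.2.** *Every $H\subseteq\mathbb A$ is recognized by a scheme. If $\mathbb A$ is countably based and $H$ is analytic, one can take $K=\mathbb N$.*

*Proof.* In general, let $K$ consist of the pairs $(u,i)$, where $u$ is an ascending sequence with supremum in $H$ and $i\in\mathbb N$. Well-order $K$ arbitrarily. Let $P$ consist of the sequences $((u,0),(u,1),\dots)$, and put

$$R_{(u,i)}=\{a\mid u_i\le a\le\sup_n u_n\}.$$

A sequence accepted through $u$ has the same supremum as $u$. A sequence with supremum in $H$ is accepted through itself.

In the analytic case, choose a closed $Q\subseteq2^{\mathbb N}\times\mathbb N^{\mathbb N}$ such that $\nu\in H$ iff $(\chi(\nu),w)\in Q$ for some $w$. Identify $\mathbb N\times2\times\mathbb N$ with $\mathbb N$, and put

$$P=\{((i,z_i,w_i))_i\mid(z,w)\in Q\},\qquad R_{(i,j,k)}=\{a\mid\chi(a)_i=j\}.$$

Acceptance through $(z,w)$ says precisely that $z=\chi(\sup_n a_n)$. ∎

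The *certificates* of a scheme are the sequences $(\alpha_0,t_0,\alpha_1,t_1,\dots)$ with $\alpha\in P$ and $t_i\in\mathbb N$. They form a closed set $V$, which we order lexicographically. They have the following property.

> (∗) Every nonempty set of certificates has an infimum in $V$, and every finite prefix of that infimum is a prefix of a member of the set.

To construct the infimum, repeatedly choose the least entry that continues the current prefix within the set. The resulting sequence lies in $V$ because $V$ is closed.

For $a\in\mathbb A$, let $\mathsf{step}_a\colon V\to V$ add $1$ to each $t_i$ with $a\notin R_{\alpha_i}$. The amount added at any position depends only on earlier entries. Hence $\mathsf{step}_a$ is monotone, and the first $n$ entries of its result depend only on the first $n$ entries of its argument.

### B.4 Proof of Sufficiency in Theorem 5.3

Let $\mathbf g$ be descent-stable. The rule will depend only on the accumulator. If there are auxiliary variables, read every accumulator through its restriction to the states in which they are $0$. This restriction preserves order and suprema.

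Put $\mathsf{val}(a)=\{\mathbf g(\nu)\mid\nu\ge a\}$. This set shrinks as $a$ grows.

**The values that need certificates.** We choose $E\subseteq[0,\infty)$ with the following property.

> (†) If $r\in[0,\infty)\setminus E$ and $r\in\mathsf{val}(a_n)$ along an ascending sequence, then $\mathbf g(\sup_n a_n)\le r$.

For part (1), take $E=[0,\infty)$.

For part (2), let $E$ consist of the finite $r$ such that, for some $b\in\mathcal B$ and $\varepsilon>0$, we have $r\in\mathsf{val}(b)$ and $\mathsf{val}(b)\cap(r,r+\varepsilon)=\emptyset$. For fixed $b$, the intervals belonging to different $r$ are disjoint. So $E$ is countable.

To verify (†), write $\nu=\sup_n a_n$ as the supremum of an ascending sequence of basis elements $u_k\ll\nu$. Each $u_k$ lies below some $a_n$, so $r\in\mathsf{val}(u_k)$. Since $r\notin E$, for any $\varepsilon>0$ we can choose $\nu_k\ge u_k$ with

$$r+\varepsilon>\mathbf g(\nu_0)>\mathbf g(\nu_1)>\dots>r .$$

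Descent stability gives $\mathbf g(\nu)<r+\varepsilon$.

**The rule.** For $r\in E$, let $V_r$ be the certificates of a scheme recognizing $\{\mathbf g\le r\}$. In part (2), take $K=\mathbb N$. For $r\notin E$, put $V_r=\emptyset$. Order

$$\Lambda=\{(r,v)\mid r\in[0,\infty],\ v\in V_r\cup\{\top\}\}$$

lexicographically, with $\top$ above all certificates. We call $r$ the *claim* of $(r,v)$.

By (∗), $\Lambda$ is a complete chain. The infimum of a set $Y$ is $(r,\inf\{v\mid(r,v)\in Y\})$, where $r$ is the infimum of the claims in $Y$.

Extend $\mathsf{step}_a$ to $\Lambda$ by acting on the second component and fixing $\top$. Call $(r,v)$ *live at $a$* if $r\in\mathsf{val}(a)$ and, in case $r\in E$, also $v\ne\top$. Define

$$F_{(a,f)}(\lambda)=\inf\{\mathsf{step}_a(\lambda')\mid\lambda'\ge\lambda,\ \lambda'\text{ live at }a\},\qquad G(r,v)=r .$$

These maps are monotone. If $\lambda$ is live at $a$, then $F_{(a,f)}(\lambda)=\mathsf{step}_a(\lambda)$.

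Let $X=\mathsf{lfp}\,\Phi$ and $\mathrm{cl}(\gamma)=G(X(\gamma))$, and write $a_\gamma$ for the accumulator of $\gamma$. We show that $\mathrm{cl}(\gamma_0)$ is the infimum of $\mathbf g$ over the outputs of the runs from $\gamma_0$. By Theorem 4.3, this is exactness.

**Every output bounds the claim.** Take a run from $\gamma_0$ with accumulators $a_n$ and output $\nu$, and put $r=\mathbf g(\nu)$. Then $r\in\mathsf{val}(a_n)$ for all $n$.

If $r\notin E$, put $\lambda_n=(r,\top)$. If $r\in E$, let $\alpha$ witness acceptance of $(a_n)$. Put $\lambda_n=(r,v_n)$, where $v_n$ consists of $\alpha$ and the finite counts

$$t_i=|\{k\ge n\mid a_k\notin R_{\alpha_i}\}| .$$

In both cases, $\lambda_{n+1}$ is live at $a_n$ and $\mathsf{step}_{a_n}(\lambda_{n+1})=\lambda_n$. Lemma A.1 gives $\mathrm{cl}(\gamma_0)\le r$.

**Every claim is approached by outputs.** Let $\mathrm{cl}(\gamma_0)<s_0<\infty$. We find a run from $\gamma_0$ whose output has value at most $s_0$.

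For pairs $(\gamma,s)$ with $\mathrm{cl}(\gamma)<s$, write $(\gamma,s)\rightsquigarrow(\gamma',s')$ if

$$\gamma\to^+\gamma',\qquad\mathrm{cl}(\gamma')<s'<s,\qquad s'\in\mathsf{val}(a_\gamma).$$

Starting from $(\gamma_0,s_0)$, take such steps for as long as possible.

Suppose this produces an infinite sequence $(\gamma_k,s_k)$. The connecting paths form a run with output $\sup_k a_{\gamma_k}$. Moreover, $s_{k+1}=\mathbf g(\nu_k)$ for some $\nu_k\ge a_{\gamma_k}$, and these values decrease strictly. By descent stability, the output has value at most $s_1<s_0$.

Otherwise, we reach a pair $(\gamma,s)$ with $s\le s_0$ from which no step is possible. Call $\gamma'$ a *descendant* if $\gamma\to^+\gamma'$, and let $m$ be the infimum of the claims of descendants. The maps $F$ never lower a claim, so $m\le\mathrm{cl}(\gamma)<s$. Since no step is possible,

$$\mathsf{val}(a_\gamma)\cap(m,s)=\emptyset .$$

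Let $\gamma'$ be a descendant. Every $\lambda'\ge(\bigcirc X)(\gamma')$ that is live at $a_{\gamma'}$ has a claim that is at least $m$ and lies in $\mathsf{val}(a_{\gamma'})\subseteq\mathsf{val}(a_\gamma)$. That claim is therefore $m$ or at least $s$. By the fixed-point equation, $\mathrm{cl}(\gamma')$ is also $m$ or at least $s$.

So the set $Z$ of descendants with claim $m$ is nonempty. For each $\gamma'\in Z$ we obtain:

- some $\lambda'\ge(\bigcirc X)(\gamma')$ with claim $m$ is live at $a_{\gamma'}$, and so $m\in\mathsf{val}(a_{\gamma'})$;
- $(\bigcirc X)(\gamma')$ has the form $(m,w)$;
- $\gamma'$ has a successor in $Z$, and $w$ is the infimum of the second components of $X$ at such successors.

If $m\notin E$, follow any infinite path in $Z$. By (†), its output has value at most $m$.

If $m\in E$, the second component of $\lambda'$ is a certificate, and hence so is $w$. Thus $(m,w)$ is itself live, and $X(\gamma')=(m,\mathsf{step}_{a_{\gamma'}}(w))$. In particular, every member of $Z$ carries a certificate.

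Using (∗), choose an infinite path in $Z$, with accumulators $a_n$ and certificates $v_n$, such that $v_{n+1}$ agrees on its first $n$ entries with the infimum $w$ at the $n$-th configuration. Then $v_n$ and $\mathsf{step}_{a_n}(v_{n+1})$ agree on their first $n$ entries. For $n\ge2i+2$, the entry $\alpha_i$ of $v_n$ is therefore constant, and

$$t_i(v_n)=t_i(v_{n+1})+\begin{cases}1&\text{if }a_n\notin R_{\alpha_i},\\0&\text{otherwise.}\end{cases}$$

The limiting sequence $\alpha$ lies in $P$, because $P$ is closed. Each counter can decrease only finitely often. So the scheme accepts $(a_n)$, and the output has value at most $m$.

In either case, prefixing a path from $\gamma_0$ gives the required run. This proves part (1). For part (2), it remains to make the rule real.

### B.5 Real-Valued Unknowns

**Lemma B.3.** *If every $\Lambda_j$ has a strictly increasing map into $[0,\infty]$, then the rule can be replaced by a real rule with the same unknowns that is exact for the same bodies.*

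*Proof.* Work componentwise. Let $\iota$ be the embedding, and put $\pi(y)=\inf\{\lambda\mid\iota(\lambda)\ge y\}$. Then $\pi$ is monotone and $\pi\iota=\mathrm{id}$. Applying $\pi$ to

$$\iota\big(\inf_i\lambda_i\big)\le\inf_i\iota(\lambda_i)\le\iota(\lambda_k)$$

shows that $\pi(\inf_i\iota(\lambda_i))=\inf_i\lambda_i$.

Use the maps $\iota F_\gamma\pi$ and the readout $G\pi$. The new characteristic function $\Phi'$ takes values in the image of $\iota$ and satisfies $\Phi'(\iota X)=\iota\Phi(X)$. Hence $\mathsf{lfp}\,\Phi'=\iota\,\mathsf{lfp}\,\Phi$. ∎

In part (2) of Theorem 5.3, enumerate $E$ without repetition as $r_1,r_2,\dots$. Map a certificate $(n_0,n_1,\dots)$ to the binary number

$$\beta(n_0,n_1,\dots)=0.1^{n_0}0\,1^{n_1}0\cdots ,$$

and put $\beta(\top)=1$. The map $\beta$ is strictly increasing, and hence so is

$$\iota(r,v)=r+\sum_{j:\,r_j<r}2^{-j}+\sum_{j:\,r_j=r}2^{-j}\beta(v).$$

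Lemma B.3 completes the proof of Theorem 5.3. ∎

### B.6 Proof of Corollary 5.4

A two-valued hyperquantity is descent-stable, so the first statement is Theorem 5.3(2). If $H$ is Borel, then $H$ and its complement are both analytic.

Conversely, suppose both rules exist. Section B.2 shows that $\chi(H)$ and $\chi(\mathbb A\setminus H)$ are analytic, and they are disjoint. A Borel set containing the first and missing the second has preimage $H$. ∎

### B.7 Proof of the Optimal Number of Invariants, Theorem 5.6

**(1) Two unknowns.** Give $\mathbb A$ an arbitrary well-order with a greatest element. Then $T=\mathbb A^{\mathbb N}$, ordered lexicographically, is a complete chain. Let $\Lambda=T\times T^{\rm op}$, and let $F_{(a,f)}$ prefix both components with $f\odot e'$. This map is monotone.

Consider a demon-free run whose successive exits form the sequence $d=(f_n\odot e')_n$. The fixed-point equation forces the value $(d,d)$ at its first configuration. The pairs $(d,d)$ form an antichain in $\Lambda$. So the monotone readout

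$$G(\lambda)=\sup\Big\{\mathbf g\Big(\bigoplus_n d_n\Big)\ \Big|\ (d,d)\le\lambda,\ \bigoplus_n d_n\text{ is defined}\Big\}$$

is exact.

If $|U|\le2^{\aleph_0}$, encode quantities injectively as elements of $2^{\mathbb N}$. Replace $T$ by $2^{\mathbb N\times\mathbb N}$, with row $n$ holding the code of $d_n$. Order the positions $(n,i)$ first by $n+i$ and then by $n$, and order $T$ lexicographically. The shift $(n,i)\mapsto(n+1,i)$ preserves the order of positions, so prefixing a row is again monotone. Both $T$ and $T^{\rm op}$ are now order-isomorphic to the Cantor set, and Lemma B.3 applies.

**(2) Countably many unknowns.** For $q\in\mathbb Q_{\ge0}$, let $\mathbf g_q$ be $q$ on $\{\mathbf g\le q\}$ and $\infty$ elsewhere. Then $\mathbf g=\inf_q\mathbf g_q$. Each $\mathbf g_q$ is descent-stable, and it is lower semianalytic if $\mathbf g$ is.

Take the product of the rules given by Theorem 5.3, with readout $\inf_q G_q$. This rule is exact because $\mathsf{whp}$ preserves infima.

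**(3) Optimality.** The statement about one unknown follows from Example 5.5 and Theorem 5.3.

Suppose that a rule with finitely many unknowns is exact for $\mathsf{Var}[x]$ and all bodies. We use auxiliary variables $j$ and $m$, the guard $m\ne0$, and the notation $\delta,p_j,r_j$ of Example 5.5. Let $C$ be the body

$$m:=m-1;\quad\mathtt{if}\ (m=0)\ \big\{\{x:=1\}\,[p_j]\,\{x:=0\};\ j:=0\big\}.$$

Write $\langle j,m\rangle$ for the state with these values and all other variables $0$. For $m\ge1$, put

$$\gamma(j,m)=\big(\tfrac12\delta,\ \tfrac12\mathbf 1_{\langle j,m\rangle}\big).$$

Let $X$ be the least fixed point for the body $C$, and abbreviate $X(\gamma(j,m))$ to $X(j,m)$.

Colour each quadruple $j<j'<m<m'$ by the set of unknowns $i$ such that $X(j,m)_i\ge X(j',m')_i$. There are finitely many colours. By Ramsey's theorem, there is an infinite set $n_0<n_1<\cdots$ all of whose quadruples have the same colour $D$. For every $t\ge1$,

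$$X(n_t,n_{t+2})\ \ge\ X(n_0,n_{t+1})\wedge X(n_{t+1},n_{t+4}).\tag{3}$$

For $i\in D$, this follows from the quadruple $(n_t,n_{t+1},n_{t+2},n_{t+4})$. For $i\notin D$, it follows from $(n_0,n_t,n_{t+1},n_{t+2})$ and the linearity of $\Lambda_i$.

Let $C'$ behave like $C$, except in the states $\langle n_t,n_{t+2}+1\rangle$ with $t\ge1$. There it chooses demonically between moving to $\langle n_0,n_{t+1}\rangle$ and moving to $\langle n_{t+1},n_{t+4}\rangle$. Consider the input

$$f=\tfrac12\delta+\tfrac12\mathbf 1_{\langle n_1,\,n_3+2\rangle}.$$

Under $C$, the output has variance $r_{n_1}$. Hence $G(X(\mathbf 0,f))=r_{n_1}$.

Let $I$ agree with $X$ at $(\mathbf 0,f)$, at every $\gamma(j,m)$, and at every configuration reachable from these under $C$. Let $I$ be the top element elsewhere. We check that $I$ is a prefixed point for the body $C'$.

- At $\gamma(n_t,n_{t+2}+1)$ with $t\ge1$, both pure choices are successors under $C'$. By (3), the infimum of $I$ over the successors is at most $X(n_t,n_{t+2})$, which is the value of $X$ at the successor under $C$.
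- At each other listed configuration, the successor under $C$ is also a successor under $C'$.

Monotonicity of the maps $F_\gamma$ now gives the required inequality. So for $C'$ and $f$, the rule returns at most $r_{n_1}$.

Under $C'$, however, the mass still inside the loop always lies on states $\langle n_0,m\rangle$, or on states $\langle n_t,m\rangle$ with $t\ge1$ and $m>n_{t+2}$. Only states of the first kind can reach $m=0$. Every outcome is therefore supported on $x\in\{0,1\}$ and gives $x=1$ a mass

$$q\in\Big[\tfrac12,\ \tfrac{1+p_{n_0}}2\Big].$$

Its variance is $q(1-q)\ge r_{n_0}>r_{n_1}$. This contradicts exactness. ∎

## C Proofs of Section 6

### C.1 Proof of Proposition 6.3

Let $\mathbf g$ be continuous. Take $F_{(a,f)}(\lambda)=\max\{\mathbf g(a),\lambda\}$ and $G=\mathrm{id}$, and let $X=\mathsf{lfp}\,\Phi$.

For a run from $\gamma_0$ with output $\nu$, Lemma A.1 with the constant sequence $\mathbf g(\nu)$ gives $X(\gamma_0)\le\mathbf g(\nu)$. If $X(\gamma_0)<s$, we can repeatedly choose successors at which $X$ is below $s$. Along the resulting run $\mathbf g(a_n)<s$ for all $n$, so the output has value at most $s$. The rule is therefore exact.

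Conversely, suppose $G$ and all $F_\gamma$ preserve suprema of ascending sequences. For an ascending sequence $u$, the values

$$\lambda_k=\sup_{n\ge k}\big(F_{\gamma_k(u)}\circ\dots\circ F_{\gamma_n(u)}\big)(\bot)$$

satisfy $\lambda_k=F_{\gamma_k(u)}(\lambda_{k+1})$ and lie below $y_k(u)$. By Lemma A.1, $\lambda_0=y_0(u)$. By (2),

$$\mathbf g\big(\sup_n u_n\big)=\sup_n\theta_n(u),\qquad\text{where }\theta_n(u)=\big(G\circ F_{\gamma_0(u)}\circ\dots\circ F_{\gamma_n(u)}\big)(\bot).$$

The number $\theta_n(u)$ depends only on $u_0,\dots,u_n$. Replacing the remaining terms by any $\nu\ge u_n$ shows that $\theta_n(u)\le\mathbf g(\nu)$.

Taking $u$ constant shows that $\mathbf g$ is monotone. Taking $\nu=u_n$ gives $\mathbf g(\sup_n u_n)\le\sup_n\mathbf g(u_n)$. Hence $\mathbf g$ is continuous. ∎
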